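# Sharp moment and smoothness conditions in the misspecified Bernstein–von Mises theorem for hierarchical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the posterior distribution obtained from a Gaussian surrogate likelihood in a hierarchical model is asymptotically normal. Suppose that the observations have $r\in[2,4]$ moments, and that their means and covariances have smoothness $s\in[1,3]$ in the parameter. For i.i.d. observations, posterior consistency implies the Bernstein–von Mises theorem throughout this class if and only if $rs\ge4$. For independent observations with varying distributions, it does so if and only if $rs>4$ or $(r,s)\in\{(2,2),(4,1)\}$. The optimal rate in total variation is $N^{2/r-s/2}+N^{-1/2}$, where the first term acquires a factor $(\log N)^{1-2/r}$ for non-i.i.d. data with $r<4$. This extends a theorem of Koers, Szabó and van der Vaart, who treat $(r,s)=(4,2)$ without a rate.

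## 1 Introduction

In many inverse problems each observation is a noisy transformation of its own latent random function. The likelihood is then an infinite-dimensional integral, and it is common to substitute a Gaussian likelihood with the correct mean and covariance. This is a Bayesian version of pseudo maximum likelihood (Gouriéroux, Monfort and Trognon, 1984). Koers, Szabó and van der Vaart (2023), henceforth KSV, proved that the resulting posterior is asymptotically normal. Their Theorem 1 requires fourth moments and two continuous derivatives of the mean and covariance. However, the surrogate involves only two moments and the limiting covariance only one derivative, so it is natural to ask what is really needed.

The general theory does not answer this question. For well-specified i.i.d. models, Le Cam's theorem needs differentiability at a single point (van der Vaart, 1998, Theorem 10.1). Under misspecification, Kleijn and van der Vaart (2012) and Panov and Spokoiny (2015) use exponential moments; see the review by Bochkina (2022). Chernozhukov and Hong (2003) assume a uniform quadratic expansion and an asymptotically normal score. Brunel (2026) dispenses with smoothness for i.i.d. data, assuming a concave log-likelihood and a square-integrable score.

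Expansions around the mode can avoid the variance of the score, at the price of uniform control of second or third derivatives (Walker, 1969; Chen, 1985; Miller, 2021). Error bounds of order $N^{-1/2}$ go back to Hipp and Michel (1976). Their recent finite-sample versions rest on third derivatives (Katsevich, 2023; Kasprzak, Giordano and Broderick, 2025).

We show that moments and derivatives can be traded against each other along the curve $rs=4$, and no further. In particular, either assumption of KSV can be halved. Two moments suffice with two derivatives, and one derivative, at the true parameter only, suffices with four moments. For i.i.d. data these two endpoints are close to what the classical arguments give. To our knowledge the boundary between them, the results for non-i.i.d. data and the optimal rates across this range are new. Our only global condition is posterior consistency, which is necessary.

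Section 2 sets up the model and Section 3 states the results. Section 4 applies them to PDE models and to credible sets. The proofs occupy Sections 5–9.

## 2 Description of the problem

As in KSV, the observations satisfy
$$
f_i\overset{\text{i.i.d.}}{\sim}G,\qquad X_i\mid f_i,\theta\overset{\text{ind}}{\sim}N_p\big(T^i_\theta(f_i),\Lambda^i\big),\qquad i=1,\dots,N. \tag{1}
$$
The operators $T^i_\theta(f)$ are jointly measurable, the $\Lambda^i$ are positive definite, and $\theta$ ranges over a Borel set $\Theta\subset\mathbb R^d$. We call the model *i.i.d.* if $T^i_\theta$ and $\Lambda^i$ do not depend on $i$. Probabilities and expectations refer to a true value $\theta_0$ in the interior of $\Theta$.

Let $\mu^i_\theta$ and $\Sigma^i_\theta\ge\Lambda^i$ be the mean and covariance of $X_i$ under $\theta$, and let $q_{\theta,i}$ be the density of $N_p(\mu^i_\theta,\Sigma^i_\theta)$. For a prior density $\pi$, the misspecified posterior is
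$$
\Pi_N(d\theta)\propto e^{l_N(\theta)}\pi(\theta)\,d\theta,\qquad l_N(\theta)=\sum_{i=1}^N\log\frac{q_{\theta,i}}{q_{\theta_0,i}}(X_i).
$$
Put $\tau_N(\delta)=\Pi_N(|\theta-\theta_0|>\delta)$. The posterior is *consistent* if $\tau_N(\delta)=o_P(1)$ for every $\delta>0$.

We standardise at $\theta_0$ by setting
$$
Y_i=(\Sigma^i_{\theta_0})^{-1/2}(X_i-\mu^i_{\theta_0}),\quad m^i_\theta=(\Sigma^i_{\theta_0})^{-1/2}(\mu^i_\theta-\mu^i_{\theta_0}),\quad W^i_\theta=(\Sigma^i_{\theta_0})^{1/2}(\Sigma^i_\theta)^{-1}(\Sigma^i_{\theta_0})^{1/2}.
$$
The sufficient statistics and natural parameters are
$$
S_i=(Y_i,\;Y_iY_i^\top-I),\qquad \eta_i(\theta)=\big(W^i_\theta m^i_\theta,\;\tfrac12(I-W^i_\theta)\big).
$$
They satisfy $\mathrm ES_i=0$ and $\eta_i(\theta_0)=0$. With the Euclidean–Frobenius inner product,
$$
l_N=Z_N-N\bar K_N,\qquad Z_N(\theta)=\sum_{i=1}^N\langle\eta_i(\theta),S_i\rangle,\qquad \bar K_N(\theta)=\frac1N\sum_{i=1}^NK(\eta_i(\theta)), \tag{2}
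$$
where, for symmetric $A$ with $2A<I$,
$$
K(x,A)=\tfrac12x^\top(I-2A)^{-1}x-\operatorname{tr}A-\tfrac12\log\det(I-2A).
$$
The function $K$ is the cumulant function of $S_i$ for standard normal $Y_i$. It is smooth and convex, with $K(0)=0$, $\nabla K(0)=0$ and a positive definite Hessian $H$ at zero. The number $K(\eta_i(\theta))$ is the Kullback–Leibler divergence $\int q_{\theta_0,i}\log(q_{\theta_0,i}/q_{\theta,i})$.

With $\dot\eta_i$ the derivative of $\eta_i$ at $\theta_0$, define
$$
V_N=\frac1N\sum_{i=1}^N\dot\eta_i^\top H\dot\eta_i,\qquad T_N=\theta_0+\frac1NV_N^{-1}\nabla l_N(\theta_0).
$$
These are the precision matrix and the centring used by KSV. Throughout, $c$ and $C$ are positive constants that do not depend on $N$ or $i$.

## 3 Misspecified Bernstein–von Mises theorem

### 3.1 A general Bernstein–von Mises theorem

We begin with a result that is not tied to (1). In this subsection the $X_i$ are arbitrary independent variables, and $l_N$ is any jointly measurable criterion for which $\Pi_N$ is proper. Suppose that, for $u$ in a neighbourhood of zero,
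$$
l_N(\theta_0+u)-l_N(\theta_0)=\sqrt N\,u^\top\xi_N-\frac N2u^\top V_Nu+\sum_{i=1}^NR_i(u)+Nb_N(u). \tag{3}
$$
Here $\xi_N=O_P(1)$, each $R_i(u)$ is a centred, jointly measurable function of $(u,X_i)$, and $b_N$ and $V_N$ are deterministic. The $V_N$ are symmetric, with eigenvalues eventually in a compact subset of $(0,\infty)$. Set $T_N=\theta_0+N^{-1/2}V_N^{-1}\xi_N$.

**Proposition 1.** *Let $\pi$ be continuous and positive at $\theta_0$. Assume that, for a nondecreasing function $\omega$ with $\omega(0+)=0$,*
$$
|b_N(u)|\le|u|^2\omega(|u|),\qquad \frac1N\sum_{i=1}^N\mathrm ER_i(u)^2\le|u|^2\omega(|u|)^2, \tag{4}
$$
*and that, with outer expectations,*
$$
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\mathrm E\sup_{0<|u|\le\delta}\frac{(2R_i(u)-1)_+}{|u|^2}=0. \tag{5}
$$
*Then $\|\Pi_N-N_d(T_N,(NV_N)^{-1})\|_{TV}=o_P(1)$ if and only if the posterior is consistent.*

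*If moreover $\omega(t)\le Ct^\beta$ for some $\beta\in(0,1]$ and $\pi$ is Lipschitz near $\theta_0$, then this distance is $O_P(N^{-\beta/2})$ if and only if $\tau_N(\delta)=O_P(N^{-\beta/2})$ for every $\delta>0$.*

The proof is in Section 9. No entropy condition is imposed, nor continuity at any point other than $\theta_0$.

For example, consider i.i.d. data and a log-likelihood ratio $g_u(X)$ that is differentiable in probability at $u=0$. Suppose that $|g_u|\le m|u|$ with $\mathrm Em^2<\infty$, and that $\mathrm Eg_u=-\frac12u^\top Vu+o(|u|^2)$ with $V>0$. The centred remainder satisfies $|R_i(u)|\le\tilde m(X_i)|u|$ for a square-integrable $\tilde m$, and (4) follows by dominated convergence. Since $2x-1\le x^2$, the supremum in (5) is at most $\tilde m^2\,1\{\tilde m>1/(2\delta)\}$, so (5) holds too. Thus the exponential moment used by Kleijn and van der Vaart (2012) to obtain $\sqrt N$-contraction is not needed for a consistent posterior.

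### 3.2 Bernstein–von Mises in hierarchical models

We return to model (1) and fix $r\in[2,4]$ and $s\in[1,3]$. For $s>1$ write $s=k+\alpha$, with $k\in\{1,2\}$ and $\alpha\in(0,1]$.

**Assumption 1.**

1. $\sup_i\mathrm E|Y_i|^r<\infty$. If $r=2$, the variables $|Y_i|^2$ are uniformly integrable.
2. If $s=1$, the $\dot\eta_i$ are bounded and $\sup_i|\eta_i(\theta_0+u)-\dot\eta_iu|=o(|u|)$. If $s>1$, then on a ball $U$ around $\theta_0$ the derivatives of $\eta_i$ up to order $k$ are bounded and $D^k\eta_i$ is $\alpha$-Hölder, uniformly in $i$.
3. $\liminf_N\lambda_{\min}(V_N)>0$.
4. The prior density is continuous and positive at $\theta_0$.

For an i.i.d. model and $r=2$, the first condition is automatic. If $\Lambda^i\ge cI$, the second follows from the same smoothness of $\mu^i_\theta-\mu^i_{\theta_0}$ and $\Sigma^i_\theta-\Sigma^i_{\theta_0}$. Note that $s=2$ only asks for Lipschitz first derivatives.

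Call $(r,s)$ *admissible* if
$$
\begin{cases}rs\ge4&\text{in the i.i.d. setting},\\ rs>4\ \text{ or }\ (r,s)\in\{(2,2),(4,1)\}&\text{in the general setting}.\end{cases}
$$
Define
$$
\rho_N=\lambda_NN^{2/r-s/2}+N^{-1/2},\qquad \lambda_N=\begin{cases}1&\text{in the i.i.d. setting, or if }r=4,\\(\log N)^{1-2/r}&\text{otherwise.}\end{cases}
$$

For $r=4$ the approximating law is $\Gamma_N=N_d(T_N,(NV_N)^{-1})$. For $r<4$ it is $\Gamma_N=N_d(\hat\theta_N,(N\hat V_N)^{-1})$. Here $\hat\theta_N$ maximises $l_N$ over a sufficiently small, fixed closed ball around $\theta_0$, and
$$
\hat V_N=V_N\quad\text{if }s\le2,\qquad \hat V_N=-N^{-1}\nabla^2l_N(\hat\theta_N)\quad\text{if }s>2.
$$
The proof shows that $\hat V_N=V_N+o_P(1)$.

**Theorem 1.** *Let Assumption 1 hold for an admissible pair $(r,s)$.*

*(i) $\|\Pi_N-\Gamma_N\|_{TV}=o_P(1)$ if and only if the posterior is consistent.*

*(ii) If $\pi$ is Lipschitz near $\theta_0$, then $\|\Pi_N-\Gamma_N\|_{TV}=O_P(\rho_N)$ if and only if $\tau_N(\delta)=O_P(\rho_N)$ for every $\delta>0$.*

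In typical cases the conditions on $\tau_N$ hold with a wide margin.

**Proposition 2.** *Let Assumption 1 hold. In each of the following cases, for every $\delta>0$ there is $c>0$ with $\tau_N(\delta)=O_P(e^{-cN})$.*

*(a) The model is i.i.d., and $\inf_{|\theta-\theta_0|\ge\delta}(|\mu_\theta-\mu_{\theta_0}|+|\Sigma_\theta-\Sigma_{\theta_0}|)>0$ for every $\delta>0$.*

*(b) The $\eta_i$ are uniformly bounded and uniformly equicontinuous on bounded subsets of $\Theta$, and $\liminf_N\inf_{\delta\le|\theta-\theta_0|\le M}\bar K_N(\theta)>0$ for all $M>\delta>0$. Furthermore, for some $M,c>0$,*
$$
\mathrm P\Big(\sup_{|\theta-\theta_0|>M}l_N(\theta)\le-cN\Big)\to1. \tag{6}
$$

*(c) The prior has moments of all orders, $\Sigma^i_{\theta_0}\le C\Lambda^i$, and $\liminf_N\inf_{|\theta-\theta_0|\ge\delta}\bar K_N(\theta)>0$ for every $\delta>0$. Furthermore, $|\eta_i(\theta)-\eta_i(\theta')|\le C(1+|\theta|+|\theta'|)^C|\theta-\theta'|$ on $\Theta$.*

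In cases (a) and (b), $\hat\theta_N$ is a global maximiser with probability tending to one. Case (c) covers unbounded parameter sets without an assumption on the maximum likelihood estimator.

**Remark.** Theorem 1 of KSV is part (i) of our Theorem 1 for $(r,s)=(4,2)$ and convergent $V_N$, under (a) or (b). For a locally Lipschitz prior, part (ii) adds the rate $N^{-1/2}$.

In this comparison we read their non-i.i.d. hypotheses as their proof uses them. The bounds on derivatives and inverse covariances are uniform in $i$, the identifiability condition is a limit inferior, and boundedness of the maximum likelihood estimator stands for (6).

Boundedness alone would not suffice. Let $X_i\sim N(\mu^i_\theta,1)$ and $\theta_0=0$, with $\mu^i_\theta=\theta$ on $[-1,1]$ and $\mu^i_\theta=j\,1\{i>j\}$ on $[2j,2j+1]$ for $j\ge1$. Give the $j$th interval prior mass of order $j^{-5/4}$. The maximum likelihood estimator is consistent. However, the intervals with $j\ge N$ have likelihood ratio one and total prior mass of order $N^{-1/4}\gg N^{-1/2}$, so the posterior is inconsistent.

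Retaining the centring $T_N$ of KSV requires more than two moments, but fewer than four.

**Corollary 1.** *Let Assumption 1 hold with $s=2$, and let the posterior be consistent. If $r>8/3$, or if $r=8/3$ and the model is i.i.d., then*
$$
\|\Pi_N-N_d(T_N,(NV_N)^{-1})\|_{TV}=o_P(1).
$$
*For every $r\in[2,8/3)$ there is an i.i.d. model satisfying the hypotheses, with analytic mean and covariance, in which this distance tends to one in probability.*

### 3.3 Optimality

Let $D_N$ be the infimum of $\|\Pi_N-\Gamma\|_{TV}$ over *all* normal distributions $\Gamma$.

**Theorem 2.** *Fix $(r,s)\in[2,4]\times[1,3]$ and either the i.i.d. or the general setting, with its rate $\rho_N$. For every positive sequence $\varepsilon_N\to0$ there is a model (1) in that setting such that, for some $c>0$,*
$$
\limsup_{N\to\infty}\mathrm P\big(D_N\ge c\,(1\wedge\varepsilon_N\rho_N)\big)>0.
$$
*The model has $d=1$, $p=2$ and a uniform prior on a compact interval. It satisfies Assumption 1 and condition (b) of Proposition 2.*

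If $(r,s)$ is not admissible, then $\rho_N\to\infty$, and the choice $\varepsilon_N=1/\rho_N$ shows that every normal approximation can fail. Hence Theorem 1(i) covers exactly the valid range.

If $(r,s)$ is admissible, then $\rho_N$ in Theorem 1(ii) cannot be replaced by any $\rho_N'=o(\rho_N)$: take $\varepsilon_N=(\rho'_N/\rho_N)^{1/2}$. In particular, the logarithm is necessary.

Nothing is gained from $r>4$ or $s>3$. Our examples for $r=4$ have Gaussian observations, and the order $N^{-1/2}$ already occurs in an analytic model (see the comment after Lemma 1).

## 4 Applications

### 4.1 PDE-constrained inverse problems

Let $\Lambda^i=\Lambda$. Suppose that near $\theta_0$ the maps $\theta\mapsto T^i_\theta(f)$ and their first two derivatives are bounded by a function $\bar T\in L^r(G)$, uniformly in $i$. Differentiation under the expectation then gives Assumption 1.2 with $s=2$. Furthermore, $|Y_i|\le C(1+\bar T(f_i)+|\gamma_i|)$, where $\gamma_i\sim N_p(0,\Lambda)$ is the noise. This gives Assumption 1.1. The pair $(r,2)$ is admissible for every $r\in[2,4]$.

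Consider the parabolic problem in Section 4.3 of KSV, where $f$ is a random source. Suppose that the potential and the boundary function are bounded, together with their first two $\theta$-derivatives. The Feynman–Kac representation in their Section 7.3 then gives $\bar T(f)=C(1+\|f\|_\infty)$. Their condition $\mathrm E\|f\|_\infty^4<\infty$ can therefore be replaced by $\mathrm E\|f\|_\infty^2<\infty$, with centring $\hat\theta_N$.

In their Schrödinger problem, $T_\theta(f)$ is linear in the boundary function $g_\theta$, with operator norm bounded uniformly in $f$ by the maximum principle. The case $(r,s)=(4,1)$ shows that the only smoothness needed is differentiability of $\theta\mapsto g_\theta$ at $\theta_0$ in the supremum norm.

### 4.2 Credible sets

Heavy tails are known to slow down Gaussian quasi-likelihood estimators (Hall and Yao, 2003). By Theorem 1 the spread of the posterior does not reflect this, with the following consequence.

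**Corollary 2.** *Let an i.i.d. model satisfy Assumption 1 with $rs\ge4$, and let the posterior be consistent. Suppose that the score $\dot\eta_1^\top S_1$ has infinite second moment. Then $\Pi_N(|\theta-\theta_0|\le M/\sqrt N)=o_P(1)$ for every $M$. Consequently, credible sets of fixed positive level and diameter $O_P(N^{-1/2})$ have coverage tending to zero.*

## 5 Proof of the hierarchical Bernstein–von Mises theorem

From now on we take $\theta_0=0$. Lemmas 2–4 are stated and proved in Section 8.

### 5.1 Proof of Theorem 1

Put $\beta=(s\wedge2)-1$ and
$$
\omega_0(t)=\sup_i\sup_{0<|u|\le t}|\eta_i(u)-\dot\eta_iu|/|u|.
$$
Then $\omega_0(0+)=0$, and $\omega_0(t)\le Ct^\beta$ if $s>1$. Expanding $K$ at zero gives, uniformly in $N$,
$$
\big|\bar K_N(u)-\tfrac12u^\top V_Nu\big|\le C|u|^2\big(\omega_0(|u|)+|u|\big). \tag{7}
$$

*The case $r=4$.* By (2), expansion (3) holds with $\xi_N=N^{-1/2}\sum_i\dot\eta_i^\top S_i$ and $R_i(u)=\langle\eta_i(u)-\dot\eta_iu,S_i\rangle$. Since $\sup_i\mathrm E|S_i|^2<\infty$, we have $\xi_N=O_P(1)$, and (4) holds with $\omega(t)=C(\omega_0(t)+t)$. The bound
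$$
(2R_i(u)-1)_+\le R_i(u)^2\le|u|^2\omega_0(|u|)^2|S_i|^2
$$
gives (5). As $\rho_N\asymp N^{-\beta/2}$, Proposition 1 yields the theorem. Part (ii) is trivial for $s=1$.

In the remainder $r<4$, so that $s>1$. Let $B=\{|\theta|\le\delta\}\subset U$ be the ball defining $\hat\theta_N$, and let
$$
M_N=\sup_{\theta,\theta'\in U}\frac{|D^kZ_N(\theta)-D^kZ_N(\theta')|}{(|\theta-\theta'|\vee N^{-1/2})^\alpha}. \tag{8}
$$
By Lemma 4 and admissibility, the variable $N^{-s/2}(M_N+|\nabla l_N(0)|)$ is both $O_P(\rho_N)$ and $o_P(1)$. The random inequalities below hold with probability tending to one, and their constants do not depend on the small number $\delta$.

*Step 1: the maximiser.* Suppose first that $s\le2$. By (7) and (8), for $N^{-1/2}\le|\theta|\le\delta$,
$$
l_N(\theta)\le|\nabla l_N(0)||\theta|+M_N|\theta|^s-cN|\theta|^2\le|\nabla l_N(0)||\theta|-(c-N^{-s/2}M_N)N|\theta|^2.
$$
Since $l_N(\hat\theta_N)\ge0$, it follows that
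$$
N|\hat\theta_N|\le\sqrt N+C|\nabla l_N(0)|. \tag{9}
$$
If $s>2$, then Assumption 1 also holds for the admissible pair $(r,2)$, so (9) remains true. By Lemma 4, $\hat\theta_N=o_P(1)$, and hence $\nabla l_N(\hat\theta_N)=0$. Moreover,
$$
\zeta_N:=N^{-s/2}\big(M_N+N|\hat\theta_N|\big)
$$
is both $O_P(\rho_N)$ and $o_P(1)$.

*Step 2: the gradient.* We claim that, whenever $\hat\theta_N+h/\sqrt N\in B$,
$$
\Big|N^{-1/2}\nabla l_N\big(\hat\theta_N+h/\sqrt N\big)+\hat V_Nh\Big|\le C\zeta_N(1+|h|)^{s-1}+CN^{-\beta/2}|h|^{1+\beta}. \tag{10}
$$

Let $s\le2$ and $\theta,\theta+v\in B$. The increment of $\nabla(K\circ\eta_i)$ between these points is
$$
D\eta_i(\theta+v)^\top\big[\nabla K(\eta_i(\theta+v))-\nabla K(\eta_i(\theta))\big]+\big[D\eta_i(\theta+v)-D\eta_i(\theta)\big]^\top\nabla K(\eta_i(\theta)).
$$
The first term equals $\dot\eta_i^\top H\dot\eta_iv+O((|\theta|+|v|)^\alpha|v|)$. The second is $O(|\theta||v|^\alpha)$, because $\nabla K(0)=0$. Using $|\theta|^\alpha|v|\le|v|^s+|\theta||v|^\alpha$, we find
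$$
|\nabla\bar K_N(\theta+v)-\nabla\bar K_N(\theta)-V_Nv|\le C\big(|v|^s+|\theta||v|^\alpha\big).
$$
Taking $\theta=\hat\theta_N$ and $v=h/\sqrt N$, and using (8) for $Z_N$, gives (10).

For $s>2$ we use
$$
\nabla^2(K\circ\eta_i)=D\eta_i^\top\nabla^2K(\eta_i)D\eta_i+\langle D^2\eta_i,\nabla K(\eta_i)\rangle.
$$
This shows that $\nabla^2\bar K_N(0)=V_N$ and
$$
|\nabla^2\bar K_N(\theta+v)-\nabla^2\bar K_N(\theta)|\le C(|v|+|\theta||v|^\alpha).
$$
Combining this with (8) and integrating along the segment from $\hat\theta_N$ gives (10). By Lemma 4 we also obtain
$$
|\hat V_N-V_N|\le N^{-1}\big(|\nabla^2Z_N(0)|+M_N\big)+C|\hat\theta_N|=o_P(1).
$$

*Step 3: integration.* Let $F_0(h)=l_N(\hat\theta_N+h/\sqrt N)-l_N(\hat\theta_N)+\frac12h^\top\hat V_Nh$. Integrating (10) gives
$$
|F_0(h)|\le C\zeta_N(1+|h|)^s+CN^{-\beta/2}|h|^{2+\beta}. \tag{11}
$$
In the relevant range $|h|\le2\delta\sqrt N$. Furthermore, $\zeta_NN^{(s-2)_+/2}=o_P(1)$; for $s>2$ this variable equals $M_N/N+|\hat\theta_N|$. Thus (11) implies
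$$
|F_0(h)|\le\big(C\delta^\beta+o_P(1)\big)(1+|h|^2).
$$
Fix $\delta$ so small that $C\delta^\beta<\frac18\liminf\lambda_{\min}(V_N)$ and $\log\pi$ is bounded on $B$.

Let $F_1(h)=\log\pi(\hat\theta_N+h/\sqrt N)-\log\pi(\hat\theta_N)$. Lemma 2 and the inequality $|e^x-1|\le|x|e^{|x|}$ give
$$
\|\Pi_N-\Gamma_N\|_{TV}\le\tau_N(\delta)+C\int_{\sqrt N(B-\hat\theta_N)}\big(|F_0|+|F_1|\big)e^{-c|h|^2}dh+O_P(N^{-1}).
$$
By (11), $F_0$ contributes at most $C(\zeta_N+N^{-\beta/2})$, which is both $O_P(\rho_N)$ and $o_P(1)$. The function $F_1$ is bounded and tends to zero in probability, uniformly on compact sets, so it contributes $o_P(1)$. For a Lipschitz prior it contributes $O(N^{-1/2})$.

This proves sufficiency in (i) and (ii). Necessity follows from the lower bound in Lemma 2. ∎

### 5.2 Proof of Proposition 2

For $|\theta|\le1/N$ we have $l_N(\theta)\ge-CN^{-1}\sum_i(1+|S_i|)$. Hence $(\int e^{l_N}\pi)^{-1}=O_P(N^d)$, and it suffices to show that $\int_{|\theta|>\delta}e^{l_N}\pi=O_P(e^{-cN})$.

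(a) There is a small $\epsilon>0$ with $|\eta_1(\theta)|\ge\epsilon$ for $|\theta|\ge\delta$. The function $\eta\mapsto\langle\eta,N^{-1}\sum_iS_i\rangle-K(\eta)$ is concave and vanishes at zero. With probability tending to one it is at most $-c\epsilon^2$ on the sphere $|\eta|=\epsilon$. By concavity the same bound holds outside the sphere.

(b) Given $\epsilon>0$, cover $\Theta\cap\{|\theta|\le M\}$ by finitely many sets on which every $\eta_i$ oscillates by at most $\epsilon$. Lemma 3 gives $\sup_{|\theta|\le M}|Z_N(\theta)|\le o_P(N)+\epsilon\sum_i|S_i|$. As $\epsilon$ is arbitrary, this supremum is $o_P(N)$. The claim follows from (2), the lower bound on $\bar K_N$, and (6).

(c) Here $W=W^i_\theta\le CI$. Write $m=m^i_\theta$, and let $g_i(\theta)$ be the $i$th term of $l_N$. Then
$$
2g_i=\log\det W-(Y_i-m)^\top W(Y_i-m)+|Y_i|^2,\qquad 2K(\eta_i)=m^\top Wm+\operatorname{tr}W-p-\log\det W.
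$$
Since $(Y_i-m)^\top W(Y_i-m)\ge\frac12m^\top Wm-C|Y_i|^2$, there is a constant $C_1$ with
$$
g_i\le C_1(1+|Y_i|^2)-\tfrac12K(\eta_i). \tag{12}
$$
By convexity $K$ grows at least linearly, so $K(\eta)\ge4C_1(1+p)$ for $|\eta|$ larger than some $R$. If $|\eta_i|>R$, then (12) gives $g_i\le\langle\eta^*,S_i\rangle-\frac14K(\eta_i)$, where $\eta^*=(0,C_1I)$.

Put $\chi(\eta)=(R+1-|\eta|)_+\wedge1$ and $\Phi(\eta)=\chi(\eta)\eta+(1-\chi(\eta))\eta^*$. The map $\Phi$ is bounded and Lipschitz. Taking a convex combination of the preceding bound and the identity $g_i=\langle\eta_i,S_i\rangle-K(\eta_i)$, we obtain
$$
l_N(\theta)\le\sum_{i=1}^N\langle\Phi(\eta_i(\theta)),S_i\rangle-\frac N4\bar K_N(\theta). \tag{13}
$$

Choose $j_N\to\infty$ so slowly that $\int|\theta|^{j_N}\pi\le e^N$, and let $A_N=\exp(N/\sqrt{j_N})$. The set $\Theta\cap\{|\theta|\le A_N\}$ can be covered by $e^{o(N)}$ sets on which every $\Phi\circ\eta_i$ oscillates by at most $1/N$. By Lemma 3 the sum in (13) is $o_P(N)$, uniformly on this set. Hence $l_N\le-cN$ on $\{\delta<|\theta|\le A_N\}$ with probability tending to one.

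The set $\{|\theta|>A_N\}$ has prior mass at most $\exp(N-N\sqrt{j_N})$, while $\sup l_N\le O_P(N)$ by (12). Its contribution is therefore $O_P(e^{-N})$. ∎

## 6 Proof of Theorem 2

We construct models in which the posterior density has a dip within distance $O(N^{-1/2})$ of its centre.

### 6.1 A family of models

Let $\Theta=[-\frac14,\frac14]$ carry the uniform prior. For functions $w_i:\Theta\to[0,\frac14]$ with $w_i(0)=w_i'(0)=0$, set
$$
\mu^i_\theta=0,\qquad(\Sigma^i_\theta)^{-1}=\operatorname{diag}\big(1+2\theta,\;1-2w_i(\theta)\big).
$$
Let $J_i=(J_{i1},J_{i2})$ be independent vectors with $\mathrm EJ_{ij}^2\le\frac12$. Their coordinates carry independent random signs, so only the squares need to be specified. Under $\theta_0=0$ let
$$
X_{ij}=J_{ij}+(1-\mathrm EJ_{ij}^2)^{1/2}\xi_{ij},
$$
with independent standard normal $\xi_{ij}$.

This is a model of the form (1). Indeed, let $G$ be Wiener measure and $\Lambda^i=I/2$. Choose a measurable map $A_i$ such that $A_i(f)$ has the law of $(J_{ij}+(\frac12-\mathrm EJ_{ij}^2)^{1/2}\xi_{ij})_{j=1,2}$, and put $T^i_\theta(f)=(2\Sigma^i_\theta-I)^{1/2}A_i(f)$.

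Write
$$
Q_{ij}=X_{ij}^2-1=J_{ij}^2-\mathrm EJ_{ij}^2+z_{ij}.
$$
The $z_{ij}$ are centred, independent over $i$, and have variance at most 3. With $\kappa(t)=t-\frac12\log(1+2t)\ge0$ and $\bar Q_N=N^{-1}\sum_iQ_{i1}$, we have
$$
l_N(\theta)=-N\big(\theta\bar Q_N+\kappa(\theta)\big)+P_N(\theta),\qquad P_N(\theta)=\sum_{i=1}^N\big[w_i(\theta)Q_{i2}-\kappa(-w_i(\theta))\big]. \tag{14}
$$
Here $\eta_i(\theta)=(0,\operatorname{diag}(-\theta,w_i(\theta)))$, $V_N=2$ and $\bar K_N\ge\kappa$. Condition (b) of Proposition 2 thus holds whenever the $w_i$ are uniformly Lipschitz.

**Lemma 1.** *Let $N\ge1024$, $|t|\le\frac18$ and $a\ge0$. Suppose that $|\bar Q_N+\kappa'(t)|\le C_0/\sqrt N$, and that $h\mapsto P_N(t+h/\sqrt N)$*

- *is at most $C_0+|h|$ on its domain,*
- *vanishes on $[1,4]$,*
- *is at most $-a$ on $[0,\frac12]$.*

*Then $D_N\ge c\,(1\wedge(a+N^{-1/2}))$, where $c>0$ depends only on $C_0$.*

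*Proof.* Let $L(h)$ be the increment of $-N(\theta\bar Q_N+\kappa(\theta))$ between $t$ and $t+h/\sqrt N$. On $\Theta$ we have $\frac89\le\kappa''\le8$ and $\kappa'''\le-2$. Hence
$$
-C_0|h|-4h^2\le L(h)\le C_0|h|-\tfrac49h^2,\qquad L'''\ge2N^{-1/2}.
$$
It follows that the posterior density $g$ of $h$ lies between two positive constants on $[1,4]$. For $x\in[0,\frac12]$, the third difference of $\log g$ at $x,x+1,x+2,x+3$ is at least $a'=a+2N^{-1/2}$. With $\Psi(y_1,y_2,y_3)=y_1^3y_3/y_2^3$, this means that
$$
g(x)\le e^{-a'}\Psi\big(g(x+1),g(x+2),g(x+3)\big).
$$

In contrast, every normal density $\varphi$ satisfies $\varphi(x)=\Psi(\varphi(x+1),\varphi(x+2),\varphi(x+3))$. Let $\epsilon=\int|g-\varphi|$. By averaging, some $x\in[0,\frac12]$ satisfies $\sum_{j=0}^3|g-\varphi|(x+j)\le2\epsilon$. Since $\Psi$ is Lipschitz on compact subsets of $(0,\infty)^3$, either $\epsilon\ge c$ or $c(1-e^{-a'})\le C\epsilon$. ∎

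Taking $w_i=0$, $J_i=0$ and $t=a=0$ gives the order $N^{-1/2}$ in an analytic Gaussian model.

Fix a smooth function $\phi:\mathbb R\to[0,1]$ that is supported in $(-1,1)$ and equals one on $[0,\frac12]$. Consider sums of disjointly supported bumps $\theta\mapsto e\,N^{-s/2}\phi(\sqrt N(\theta-t))$ with $0\le e\le1$. By scaling, such sums are uniformly Lipschitz. For $s>1$ they also satisfy the Hölder bounds of Assumption 1.2, with a constant depending only on $\phi$ and $s$.

Finally, put $e(N)=\sqrt{\varepsilon_N}\vee(1/\log N)$.

### 6.2 The i.i.d. setting

Choose a rapidly increasing sequence $N_j\ge1024$ with $N_{j+1}\ge100N_j$ and $e_j:=e(N_j)\le4^{-j}$. Let $b_j=e_jN_j^{2/r}$ and
$$
w_i(\theta)=w(\theta)=\sum_je_jN_j^{-s/2}\phi\big(\sqrt{N_j}\,\theta-2\big).
$$
The supports are disjoint and $w(\theta)=o(|\theta|)$, so Assumption 1.2 holds, also for $s=1$. Take $J_{i1}=0$. We choose $J_{i2}$ so that
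$$
\liminf_{j\to\infty}\mathrm P\Big(\sum_{i\le N_j}Q_{i2}\le-b_j/2\Big)>0. \tag{15}
$$

For $r=4$ take $J_{i2}=0$. Then (15) follows from the central limit theorem.

For $r<4$ give observation $i$ level $j\ge1$ with probability $1/N_j$, and level 0 otherwise. Put $J_{i2}^2=b_j$ at level $j$, with $b_0=0$. Both $\mathrm EJ_{i2}^2$ and $\mathrm E|J_{i2}|^r$ are at most $\sum_je_j<\frac12$.

With probability at least $(1-2/N_j)^{N_j}\to\exp(-2)$, none of the first $N_j$ observations has level $j$ or higher. Let $J_i'=J_{i2}1\{\text{level}<j\}$. On that event,
$$
\sum_{i\le N_j}Q_{i2}\le-b_j+\sum_{i\le N_j}\big(J_i'^2-\mathrm EJ_i'^2+z_{i2}\big).
$$
The last sum has variance at most $2N_j(3+\max_{l<j}b_l^2)$, whereas $b_j^2/N_j\ge N_j^{4/r-1}/\log^2N_j$. Given the earlier terms, we can choose $N_j$ so large that this sum exceeds $b_j/2$ with probability at most $1/j$. This proves (15).

Now let $N=N_j$ and $t=2/\sqrt N$. On the event in (15), $P_N\le0$ everywhere, and the conditions on $P_N$ in Lemma 1 hold with
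$$
a=\tfrac12e_jN^{-s/2}b_j\ge\tfrac12\varepsilon_NN^{2/r-s/2}.
$$
For large $C_0$, the condition on $\bar Q_N$ fails with arbitrarily small probability. This proves the theorem in the i.i.d. setting.

The same example serves in the general setting if $r\in\{2,4\}$, since then $\lambda_N=1$. It also serves if $rs<4$, since then $a\to\infty$.

### 6.3 The general setting

It remains to treat $2<r<4$ and $rs\ge4$. We split the observations into about $\log N$ groups. We arrange that the location of the posterior reveals which groups contain no outlier, and at that location we give a bump to exactly those groups.

Since $s>1$, we can fix $\gamma$ with $0<2\gamma<\min(2/r,s/2)-\frac12$. The model is built in successive blocks. Suppose that $(J_i,w_i)$ has been defined for $i\le n$, with each $w_i$ vanishing near zero. For a large integer $L$ put
$$
m=\lceil2^{6L/\gamma}\rceil,\qquad N=n+Lm,\qquad b=\min\big(e(N)m^{2/r},\,N^{s/2}/L\big).
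$$
Limits below are for $L\to\infty$ with $n$ fixed. For large $L$ we have $L\asymp\log N$, $2^{6L}\le N^\gamma$ and $b\ge N^{1/2+2\gamma}$, with constants independent of $n$. Also $b/m\to0$.

*The code.* The set $\mathcal N=\{\nu\in\mathbb N_0^L:\sum_\ell\nu_\ell\le2L\}$ has at most $2^{3L}$ elements. Draw $c_1,\dots,c_L$ independently and uniformly from $2^{-6L}\{1,\dots,2^{6L}\}$. Two distinct elements of $\mathcal N$ give the same value of $\sum_\ell c_\ell\nu_\ell$ with probability at most $2^{-6L}$. By a union bound over the pairs, we can fix the $c_\ell$ so that all these values differ, and then they differ by at least $N^{-\gamma}$. This is the usual probabilistic construction of a Sidon-type set.

Define $t(\nu)$ by
$$
N\kappa'(t(\nu))=-b\sum_{\ell=1}^Lc_\ell(\nu_\ell-1).
$$
The right side is at most $2Lb=o(N)$ in absolute value, so $t(\nu)\to0$ uniformly on $\mathcal N$. As $\kappa''\le8$, distinct points $t(\nu)$ are at least $bN^{-1-\gamma}/8\ge10/\sqrt N$ apart.

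*The block.* Split $\{n+1,\dots,N\}$ into groups $I_1,\dots,I_L$ of size $m$. With independent Bernoulli$(1/m)$ variables $B_i$, set for $i\in I_\ell$
$$
(J_{i1}^2,J_{i2}^2)=B_i\,(c_\ell b,\,b),\qquad w_i(\theta)=N^{-s/2}\sum_{\nu\in\mathcal N:\,\nu_\ell=0}\phi\big(\sqrt N(\theta-t(\nu))\big).
$$
Then $\mathrm E|J_i|^r\le(2b)^{r/2}/m\le4e(N)^{r/2}$ and $\mathrm EJ_{ij}^2\le\frac12$. The bumps have disjoint supports. None sits at $t(1,\dots,1)=0$, so $w_i$ vanishes near zero. Thus Assumption 1 holds uniformly over the blocks.

*The event.* Let $\hat\nu_\ell=\sum_{i\in I_\ell}B_i$. These counts are independent, with mean one, variance at most one, and $\mathrm P(\hat\nu_\ell=0)\to\exp(-1)$. By the inequalities of Markov and Chebyshev, for large $L$ the following hold simultaneously with probability at least $\frac12$:
$$
\hat\nu\in\mathcal N,\qquad\#\{\ell:\hat\nu_\ell=0\}\ge\frac L4,\qquad\sum_\ell\Big|\sum_{i\in I_\ell}z_{i2}\Big|\le\frac{Lb}8,
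$$
$$
\Big|\sum_{n<i\le N}z_{i1}\Big|\le4\sqrt N,\qquad\sum_{i\le n}\big(|Q_{i1}|+|Q_{i2}|\big)\le N^{1/4}.
$$

On this event take $t=t(\hat\nu)$. The definition of $t(\nu)$ gives $|\bar Q_N+\kappa'(t)|\le5/\sqrt N$. Moreover,
$$
\sum_{i\in I_\ell}Q_{i2}=b(\hat\nu_\ell-1)+\sum_{i\in I_\ell}z_{i2}.
$$
Hence the contribution of the new block to $P_N(t+h/\sqrt N)$ is at most $4N^{-s/2}Lb\le4$ for all $h$, and it vanishes for $h\in[1,4]$. For $h\in[0,\frac12]$ only the groups with $\hat\nu_\ell=0$ contribute, and their total is at most $-a$, where
$$
a=\tfrac18N^{-s/2}Lb\ \ge\ c\,\big(1\wedge\varepsilon_NN^{2/r-s/2}(\log N)^{1-2/r}\big).
$$

For large $L$ the earlier $w_i$ vanish on $[t,t+4/\sqrt N]$. Being uniformly Lipschitz, they contribute at most $CN^{-1/4}|h|\le|h|$ elsewhere. Lemma 1 therefore applies with $C_0=5$.

Fix such an $L$ and start the next block at $n=N$. At the end of every block, $D_N\ge c(1\wedge\varepsilon_N\rho_N)$ with probability at least $\frac12$. ∎

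## 7 Proofs of the corollaries

### 7.1 Proof of Corollary 1

For $r=4$ the assertion is Theorem 1. For $r<4$ take $h=-\sqrt N\hat\theta_N$ in (10). By (9) and Lemma 4,
$$
\sqrt N\,|T_N-\hat\theta_N|\le C\zeta_N(1+\sqrt N|\hat\theta_N|)+C\sqrt N|\hat\theta_N|^2=O_P(\lambda_NN^{4/r-3/2}),
$$
with $o_P$ in place of $O_P$ for i.i.d. models. This is $o_P(1)$ in the stated cases, so $T_N$ can replace $\hat\theta_N$ in Theorem 1(i).

For the counterexample use (14) with $w_i=0$ and $J_{i2}=0$. Let the $J_{i1}$ be i.i.d. with $\mathrm P(J_{i1}^2>x)\sim cx^{-r'/2}$, where $r<r'<8/3$. Then $T_N=-\bar Q_N/2$ and, with probability tending to one, $\hat\theta_N=-\bar Q_N/(2+2\bar Q_N)$.

The sequence $N^{1-2/r'}\bar Q_N$ converges to a nondegenerate stable law, which has no atoms. Since $4/r'>3/2$,
$$
\sqrt N\,|T_N-\hat\theta_N|=\frac{\sqrt N\,\bar Q_N^2}{2+2\bar Q_N}\to\infty
$$
in probability. Theorem 1(i) now gives the claim. ∎

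### 7.2 Proof of Corollary 2

Necessarily $r<4$, and we may replace $s$ by $s\wedge2$. Let $\psi$ be the characteristic function of a coordinate of the score with infinite variance, and let $A_N$ be the same coordinate of $N^{-1/2}\nabla l_N(0)$. Fatou's lemma, applied to the symmetrised variable, gives $(1-|\psi(t)|^2)/t^2\to\infty$ as $t\to0$. By dominated convergence,
$$
\mathrm Ee^{-A_N^2/2}=(2\pi)^{-1/2}\int\psi(t/\sqrt N)^Ne^{-t^2/2}\,dt\to0.
$$
Thus $|A_N|\to\infty$ in probability.

Taking $h=-\sqrt N\hat\theta_N$ in (10) gives $|A_N|\le C(1+\sqrt N|\hat\theta_N|)^2$ with probability tending to one. Hence $\sqrt N|\hat\theta_N|\to\infty$, and the first assertion follows from Theorem 1(i). The second follows because a set of diameter at most $M/\sqrt N$ that contains $\theta_0$ lies in $\{|\theta-\theta_0|\le M/\sqrt N\}$. ∎

## 8 Technical lemmas

**Lemma 2.** *Let $\Gamma=N_d(t_N,(NA_N)^{-1})$ have density $\varphi$. Suppose that $t_N=o_P(1)$, and that the eigenvalues of $A_N$ lie in a fixed compact subset of $(0,\infty)$ with probability tending to one. For each $\delta>0$ there is $c>0$ such that, with probability tending to one,*
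$$
\tau_N(\delta)-e^{-cN}\le\|\Pi_N-\Gamma\|_{TV}\le\tau_N(\delta)+\int_{|\theta|\le\delta}|e^F-1|\,\varphi+e^{-cN}.
$$
*Here $F$ is any function such that the posterior density is proportional to $e^F\varphi$ on $\{|\theta|\le\delta\}$.*

*Proof.* We have $\Gamma(|\theta|>\delta)\le e^{-cN}$, which gives the lower bound. Conditioning $\Pi_N$ on the ball changes it by $\tau_N(\delta)$ in total variation. For the upper bound, apply the inequality $\frac12\|g/\!\int\! g-\varphi\|_1\le\|g-\varphi\|_1$ to $g=e^F\varphi\,1\{|\theta|\le\delta\}$. ∎

**Lemma 3.** *Let Assumption 1.1 hold and let $L\ge1$. Let $\mathcal A$ be a set of at most $e^L$ deterministic arrays $(a_1,\dots,a_N)$ with $|a_i|\le1$. Then*
$$
\mathrm E\max_{a\in\mathcal A}\Big|\sum_{i=1}^N\langle a_i,S_i\rangle\Big|\le CN^{2/r}L^{1-2/r}.
$$
*If $L=o(N)$, the left side is $o(N)$.*

*Proof.* Split $S_i$ into its parts on $\{|S_i|\le b\}$ and $\{|S_i|>b\}$, and centre both. Apply Bernstein's inequality and a union bound to the first part, and the triangle inequality to the second. As $\sup_i\mathrm E|S_i|^{r/2}<\infty$, the left side is at most
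$$
C\sqrt{Nb^{2-r/2}L}+CbL+2\sum_{i=1}^N\mathrm E|S_i|1\{|S_i|>b\}.
$$
The last term is at most $CNb^{1-r/2}$, and the choice $b=(N/L)^{2/r}$ gives the first claim. For the second, divide by $N$, let $N\to\infty$ with $b$ fixed, and then let $b\to\infty$, using uniform integrability of the $|S_i|$. ∎

**Lemma 4.** *Let Assumptions 1.1 and 1.2 hold with $r<4$ and $s>1$. Then*
$$
M_N=O_P(\lambda_NN^{2/r}),\qquad |D^jZ_N(0)|=O_P(N^{2/r})\quad(1\le j\le k).
$$
*If the model is i.i.d. or $r=2$, these variables are $o_P(N^{2/r})$. In all cases they are $o_P(N)$.*

*Proof.* In an i.i.d. model all these variables are at most $C|\sum_iS_i|$. This is $o(N^{2/r})$ almost surely by the Marcinkiewicz–Zygmund strong law, since the $S_i$ are centred and have a moment of order $r/2\in[1,2)$.

In general, the claims on $D^jZ_N(0)$ follow from Lemma 3 with $L=1$, applied to each coordinate. For $M_N$, take a net of $U$ with mesh $N^{-2/\alpha}$ and polynomially many points. Moving $\theta$ and $\theta'$ to their nearest net points changes the numerator in (8) by at most $CN^{-2}\sum_i|S_i|$, and enlarges the denominator by a factor of at most 3. Thus $M_N$ is at most three times the maximum over pairs of net points, plus $O_P(N^{-1/2})$.

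For each such pair, every coordinate of the difference quotient has the form $\sum_i\langle a_i,S_i\rangle$ with $|a_i|\le C$. Lemma 3 with $L=C\log N$ completes the proof. ∎

## 9 Proof of Proposition 1

We integrate the remainder in (3) instead of bounding its supremum. This use of Fubini's theorem is familiar from fractional posteriors (Bhattacharya, Pati and Yang, 2019). The truncation that replaces exponential moments is in the spirit of Catoni (2012).

Write $h=\sqrt N\theta$. Since $\sqrt NT_N=O_P(1)$, the density of $N_d(\sqrt NT_N,V_N^{-1})$ is at most $O_P(1)e^{-c_0|h|^2}$, uniformly in $h$, for a constant $c_0>0$. For $|h|\le\delta\sqrt N$ the posterior density of $h$ is proportional to this normal density times $e^{F(h)}$, where
$$
F(h)=\sum_{i=1}^NR_i(h/\sqrt N)+Nb_N(h/\sqrt N)+\log\frac{\pi(h/\sqrt N)}{\pi(0)}.
$$
Take $\delta$ so small that the last term is bounded, and let $\nu_N(dh)=e^{-c_0|h|^2}1\{|h|\le\delta\sqrt N\}\,dh$. By Lemma 2 it suffices to bound
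$$
\int|e^F-1|\,d\nu_N\le\Big(\int F^2\,d\nu_N\Big)^{1/2}\Big(\int(1+e^{2F})\,d\nu_N\Big)^{1/2}. \tag{16}
$$

*The first factor.* By independence and (4),
$$
\mathrm E\int F^2\,d\nu_N\le3\int\Big[(|h|^2+|h|^4)\,\omega\big(|h|/\sqrt N\big)^2+\log^2\frac{\pi(h/\sqrt N)}{\pi(0)}\Big]\nu_N(dh).
$$
This tends to zero by dominated convergence. Under the additional hypotheses of the proposition it is $O(N^{-\beta})$.

*The second factor.* Let $A_N(\delta)$ be the average over $i\le N$ of the measurable envelopes of the suprema in (5). Since $x=(x\wedge1)+(x-1)_+$, for $u=h/\sqrt N$ we have
$$
2\sum_iR_i(u)\le\sum_i\big(2R_i(u)\wedge1\big)+|h|^2A_N(\delta).
$$
The inequality $e^{x\wedge1}\le1+x+x^2$ holds for every real $x$. As the $R_i(u)$ are independent and centred,
$$
\mathrm E\exp\sum_i\big(2R_i(u)\wedge1\big)\le\prod_i\big(1+4\mathrm ER_i(u)^2\big)\le e^{4\omega(\delta)^2|h|^2}.
$$

Given $\epsilon>0$, use (5) to choose $\delta$ so small that $4\omega(\delta)^2+2\omega(\delta)\le c_0/4$ and $\limsup_N\mathrm P(A_N(\delta)>c_0/4)\le\epsilon$. By Fubini's theorem,
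$$
\mathrm E\Big[1\{A_N(\delta)\le c_0/4\}\int e^{2F}\,d\nu_N\Big]\le C\int e^{-c_0|h|^2/2}\,dh<\infty.
$$
Thus the second factor in (16) is bounded in probability outside an event of limiting probability at most $\epsilon$.

Outside that event, the total variation distance is at most $\tau_N(\delta)+o_P(1)$. Under the additional hypotheses it is at most $\tau_N(\delta)+O_P(N^{-\beta/2})$. Since $\epsilon$ is arbitrary, both sufficiency statements follow. Necessity is the lower bound in Lemma 2. ∎

## References

Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. *Ann. Statist.* 47.

Bochkina, N. (2022). Bernstein–von Mises theorem and misspecified models: a review. arXiv:2204.13614.

Brunel, V.-E. (2026). Bernstein–von Mises theorem for log-concave posteriors. arXiv:2602.10256.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. Henri Poincaré Probab. Stat.* 48.

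Chen, C.-F. (1985). On asymptotic normality of limiting density functions with Bayesian implications. *J. Roy. Statist. Soc. B* 47.

Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. *J. Econometrics* 115.

Gouriéroux, C., Monfort, A. and Trognon, A. (1984). Pseudo maximum likelihood methods: theory. *Econometrica* 52.

Hall, P. and Yao, Q. (2003). Inference in ARCH and GARCH models with heavy-tailed errors. *Econometrica* 71.

Hipp, C. and Michel, R. (1976). On the Bernstein–v. Mises approximation of posterior distributions. *Ann. Statist.* 4.

Kasprzak, M. J., Giordano, R. and Broderick, T. (2025). How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. *J. Mach. Learn. Res.* 26.

Katsevich, A. (2023). Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

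Kleijn, B. J. K. and van der Vaart, A. W. (2012). The Bernstein–von Mises theorem under misspecification. *Electron. J. Stat.* 6.

Koers, G., Szabó, B. and van der Vaart, A. (2023). Misspecified Bernstein–von Mises theorem for hierarchical models. arXiv:2308.07803.

Miller, J. W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. *J. Mach. Learn. Res.* 22.

Panov, M. and Spokoiny, V. (2015). Finite sample Bernstein–von Mises theorem for semiparametric problems. *Bayesian Anal.* 10.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

Walker, A. M. (1969). On the asymptotic behaviour of posterior distributions. *J. Roy. Statist. Soc. B* 31.
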